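\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[T1]{fontenc}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Y}{{\rm Y}}
\newcommand{\U}{{\rm U}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ka}{\kappa}
\newcommand{\te}{\tilde e}
\newcommand{\tf}{\tilde f}
\newcommand{\bA}{\bar A}
\newcommand{\bB}{\bar B}
\newcommand{\bi}{\bar\imath}
\newcommand{\bj}{\bar\jmath}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
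\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mthm}{Main Theorem}

\begin{document}

\title{\Large\bf Tensor products of evaluation modules\\ over the super Yangian of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine when a tensor product of finite-dimensional irreducible evaluation
modules over the Yangian of $\gl_{m|n}$ is irreducible. The number of factors and
their highest weights are arbitrary, and the criterion is stated explicitly in terms
of cap diagrams. Unlike in the case of $\gl_n$, invertibility of the $R$-matrices is not
sufficient, and we find all exceptions. In particular, an evaluation module has an
irreducible tensor square exactly when its caps are nested. The proof is based on
a construction of the $R$-matrices from a central series of the enveloping algebra.
\end{abstract}

\section{Introduction}

The {\em Yangian} $\Y(\gl_{m|n})$, defined by Nazarov~\cite{n:qb}, is a Hopf superalgebra
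which quantizes the polynomial currents of $\gl_{m|n}$. The highest weights of its
finite-dimensional irreducible modules were found by R.~B.~Zhang~\cite{zh:sy}. The same problem is
now solved for the orthosymplectic Yangians as well; see Molev~\cite{m:ac} for type $C$
and Huang and Lu~\cite{hl} for the last remaining cases. In type $A$ the basic examples
are the {\em evaluation modules}: every irreducible $\gl_{m|n}$-module $L(\la)$ extends
to the Yangian. The polynomial ones are studied in the Appendix of \cite{m:ac}. To build
further irreducible modules from them, one has to know which of their tensor products are
irreducible.

For $\Y(\gl_n)$ this question has a complete answer. The criterion for two factors is due to
Molev~\cite{m:ic}; see also Leclerc, Nazarov and Thibon~\cite{lnt}.
The general case reduces to it by the {\em binary property} of Nazarov and Tarasov~\cite{nt},
which Hernandez~\cite{h} later proved for arbitrary simple modules over quantum affine algebras.
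In the super case only partial results seem to be available. They cover
$\gl_{1|1}$ \cite{zh:rs}, the fundamental modules over the quantum affine superalgebra \cite{hz},
and sufficient conditions for skew modules \cite{lm}; tensor products of polynomial
modules are also considered in \cite{flz}. Characters of the related $W$-superalgebra modules are expressed
through dual canonical bases in \cite{cw:w}. We will give a closed criterion
for all finite-dimensional evaluation modules, including the atypical and non-polynomial ones.

To state it, fix any total order on $\CC/\ZZ$. Order $\CC$ first by cosets and then in the
usual way within each coset, and denote this order by $\preceq$.
We regard complex numbers as {\em sites} on a line. The {\em gap} $p$ is the space between the
sites $p$ and $p+1$. For a finite set $S$ of sites put $S(p)=\#\{s\in S\mid s\preceq p\}$.
Let $\la=(\la_1,\dots,\la_{m+n})$ be a {\em dominant} weight, that is,
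$\la_i-\la_{i+1}\in\ZZ_{\ge0}$ for $i\ne m$. Encode it by the sets
$A_\la=\{a_1,\dots,a_m\}$ and $B_\la=\{b_1,\dots,b_n\}$, where
\[
a_i=a_i(\la)=\la_i-i+1,\qquad b_j=b_j(\la)=j-m-\la_{m+j}.
\]
The {\em cap diagram} of $\la$ \cite{bs} has {\em crosses} at $A_\la\setminus B_\la$ and {\em circles}
at $B_\la\setminus A_\la$. The elements of $A_\la\cap B_\la$ are taken from right to left, and each is
joined by a {\em cap} to the nearest unused site on its right outside $A_\la\cup B_\la$.
A cap is {\em minimal} if no other cap lies under it.
Let $\bA_\la$ and $\bB_\la$ be obtained from $A_\la$ and $B_\la$ by replacing the left ends of
all caps with their right ends. Let $h_\la(p,q)$ be the number of caps which cover both gaps $p$ and $q$.
Set $c_\la(s)=1$ at the crosses, $c_\la(s)=-1$ at the circles and $c_\la(s)=0$ elsewhere.
For two dominant weights define
\begin{align}
\Phi(\la,\mu)&=\max_{p,q}\Big(A_\la(p)-\bA_\mu(p)+B_\mu(q)-\bB_\la(q)
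-\min\{h_\la(p,q),h_\mu(p,q)\}\Big),\label{Phi}\\
d(\la,\mu)&=m+n-\sum_{s}c_\la(s)\,c_\mu(s)-\Phi(\la,\mu)-\Phi(\mu,\la).\label{d}
\end{align}
Call the pair $(\la,\mu)$ {\em exceptional} if the two diagrams have the same crosses, the same
circles and the same minimal caps, and there are at least two minimal caps.

\begin{mthm}
Let $\la^1,\dots,\la^l$ be dominant weights. The $\Y(\gl_{m|n})$-module
\[
L(\la^1)\ot\dots\ot L(\la^l)
\]
is irreducible if and only if for all $i<j$ we have $d(\la^i,\la^j)=0$ and the pair
$(\la^i,\la^j)$ is not exceptional.
\end{mthm}

Arbitrary evaluation parameters are included, since a shift of the spectral parameter
amounts to a translation of the diagram. We will also show that $d(\la,\mu)$ is the sum of the pole
orders of the two normalized $R$-matrices of the pair (Theorem~\ref{thm:order}). In particular,
it is nonnegative and does not depend on the order chosen on $\CC/\ZZ$.

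For typical weights the theorem reduces to non-crossing conditions like those of \cite{m:ic}
(Corollary~\ref{cor:typ}). The exceptional pairs have no counterpart among the evaluation
modules of $\Y(\gl_n)$. The first example is the $14$-dimensional $\gl_{2|2}$-module
$\mathfrak{psl}_{2|2}$, for which $A_\la=B_\la=\{-1,1\}$. Here $d(\la,\la)=0$, but the tensor square has
a one-dimensional submodule. Thus evaluation modules can be {\em imaginary} in the sense of
Leclerc~\cite{l}; Corollary~\ref{cor:real} says which ones are.

In Section~\ref{sec:R} we construct the $R$-matrices and compute their orders.
In Section~\ref{sec:irr} we use translation functors to simplify a tensor product without affecting
its irreducibility. This strategy is modelled on the reductions of Lapid and M\'\i nguez~\cite{lmi}
for $p$-adic groups, and Lemma~\ref{lem:hom} adapts an argument of
Kang, Kashiwara, Kim and Oh~\cite{kkko}. The shape of \eqref{Phi} was suggested by homomorphisms
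between rank two modules in the categories of Jensen, King and Su~\cite{jks}, which are not used
in the proofs. One combinatorial lemma is deferred to the Appendix.

\section{Evaluation modules and their $R$-matrices}\label{sec:R}

\subsection{The Yangian and its evaluation modules}

Fix $m,n\ge1$. Let $\g=\gl_{m|n}$ with the standard basis $E_{ij}$, and let $V=\CC^{m|n}$.
Put $\bi=0$ for $i\le m$ and $\bi=1$ for $i>m$. The invariant element
$\Om=\sum_{i,j} E_{ij}\ot E_{ji}(-1)^{\bj}$
acts on $V\ot V$ as the graded permutation $P$. Subscripts indicate the tensor factors
in which an operator acts. We identify the spaces $X\ot X'$ and $X'\ot X$ by the graded flip.
All homomorphisms are even, and we choose the parity of a module as convenient.

In the conventions of \cite[Appendix]{m:ac}, the Yangian $\Y=\Y(\gl_{m|n})$ is generated by the
coefficients of series $t_{ij}(u)\in\delta_{ij}+u^{-1}\Y[[u^{-1}]]$. The matrix
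$T(u)=\sum e_{ij}\ot t_{ij}(u)(-1)^{\bi\bj+\bj}$ obeys
\begin{equation}\label{RTT}
\Big(1-\frac{P}{u-v}\Big)T_1(u)\,T_2(v)=T_2(v)\,T_1(u)\Big(1-\frac{P}{u-v}\Big).
\end{equation}
If $T_X(u)$ is its image in a module $X$, then the coproduct gives $T_{X\ot X'}(u)=T_X(u)T_{X'}(u)$.
A $\g$-module becomes an evaluation module through
\begin{equation}\label{ev}
t_{ij}(u)\mapsto\delta_{ij}+E_{ij}(-1)^{\bi}u^{-1}.
\end{equation}
The automorphism $t_{ij}(u)\mapsto t_{ji}(-u)(-1)^{\bi\bj+\bj}$ reverses the coproduct and
turns \eqref{ev} into
\begin{equation}\label{evom}
T_M(u)=1-\Om\,u^{-1}\qquad\text{on}\quad V\ot M.
\end{equation}
The conditions of the Main Theorem do not involve the order of the factors, so we may use either
form. We use \eqref{evom} everywhere except in Lemma~\ref{lem:base}.

For $z\in\CC$ let $M_z$ be the tensor product of $M$ with the one-dimensional $\g$-module of weight
$(z,\dots,z\,|-z,\dots,-z)$. This replaces $\Om$ by $\Om+z$ and translates the cap diagram by $z$.
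Up to a scalar factor in $T(u)$, it is a shift of $u$.

We need two standard facts about finite-dimensional $\Y$-modules.
\begin{itemize}
\item[(Y1)] The anti-automorphism $t_{ij}(u)\mapsto t_{ji}(u)(-1)^{\bi\bj+\bj}$ defines an exact
contravariant duality $X\mapsto X^\tau$ with $(X\ot X')^\tau\cong X'^{\,\tau}\ot X^\tau$.
It preserves highest weights, so $X^\tau\cong X$ for irreducible $X$.
\item[(Y2)] Let $U$ be a submodule of $X\ot W$. The smallest subspace $X'\subset X$ with $U\subset X'\ot W$
and the largest subspace $X''\subset X$ with $X''\ot W\subset U$ are submodules. The same holds for
$W\ot X$. This follows from the existence of left and right duals.
\end{itemize}

\subsection{Cap diagrams and translation functors}

All $\g$-modules below are finite-dimensional weight modules whose weights lie in a single class
modulo $\ZZ^{m+n}$. Let $L_0(\la)$ be the irreducible module over $\g_0=\gl_m\oplus\gl_n$ with
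highest weight $\la$, and let $K(\la)$ be the Kac module induced from it.

A site is {\em empty} if it is not a cross, a circle or an end of a cap. There are no empty sites
under a cap. The gap $r$ is a {\em leaf} if the sites $r$ and $r+1$ are joined by a cap.
Define $\tf_r\la$ by changing the diagram at the sites $r,r+1$ according to the rules
\[
\times\,\bullet\ \longmapsto\ \bullet\,\times,\qquad\quad
\bullet\,\circ\ \longmapsto\ \circ\,\bullet,\qquad\quad
\times\,\circ\ \longmapsto\ \text{leaf}\ \longmapsto\ \circ\,\times.
\]
Here $\bullet$ is an empty site or an end of a cap, which carries the cap with it. In other cases
$\tf_r\la$ is undefined. Let $\te_r$ be the inverse operation. Denote by $\vp_r(\la)$ and $\ve_r(\la)$
the numbers of times that $\tf_r$ and $\te_r$ can be applied to $\la$. Then
$\vp_r(\la)-\ve_r(\la)=c_\la(r)-c_\la(r+1)$, and both numbers are nonzero only when $r$ is a leaf.

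We will use the following known results. See \cite{k} for typical weights, \cite{b} and
\cite[Sec.~2]{bs} for integral weights, and \cite[Prop.~5.20]{cr} for the pole orders in (G3).
Every atypical weight is a translate of an integral one.
\begin{itemize}
\item[(G1)] If $A_\nu\cap B_\nu=\varnothing$, then $K(\nu)$ is irreducible and projective. If $A_\nu$ and
$B_\nu$ arise from $A_\mu$ and $B_\mu$ by replacing the left ends of some caps with their right ends,
then $L(\mu)$ is a composition factor of $K(\nu)$.
\item[(G2)] We have $L(\la)^*\cong L(\la^*)$, where the cap diagram of $\la^*$ is the mirror image of that of
$\la$ under $s\mapsto n-m+1-s$.
\item[(G3)] The generalized $r$-eigenspace of $\Om$ on $V\ot L(\la)$ is zero if $\vp_r(\la)=0$.
Otherwise its socle and head are isomorphic to $L(\tf_r\la)$. The resolvent $(z-\Om)^{-1}$ has a pole
of order exactly $\vp_r(\la)$ at $z=r$. The resolvent of $\Om'=n-m-\Om$ on $V^*\ot L(\la)$ has a pole
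of order exactly $\ve_r(\la)$ at $z=r$.
\end{itemize}

For a pair $(\la,\mu)$ we abbreviate
\begin{gather*}
\alpha(p)=A_\la(p)-\bA_\mu(p),\qquad \beta(q)=B_\mu(q)-\bB_\la(q),\qquad h=\min\{h_\la,h_\mu\},\\
\Psi(p,q)=\alpha(p)+\beta(q)-h(p,q),\qquad \ka(\la,\mu)=m+n-\sum_s c_\la(s)\,c_\mu(s).
\end{gather*}
Thus $\Phi(\la,\mu)=\max\Psi$. Applying $\te_r$ or $\tf_r$ to either weight does not change
$\Psi(p,q)$ for $p,q\ne r$. When passing to dual weights, we order $\CC$ so that the reflection in (G2)
reverses the order. Then $\Phi(\mu^*,\la^*)=\Phi(\la,\mu)$, and the operations $\te$ and $\tf$ are
interchanged. We refer to this symmetry as {\em duality}.

A {\em window} for a finite family of weights consists of one finite interval of sites in each coset
which meets one of their sets $A$, $B$. The intervals are required to extend far beyond all non-empty sites.
Repeated application of the operations $\te_r$ inside a window leads to an {\em extreme} weight, for which
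$A$ consists of the first $m$ sites of its interval and $B$ of the last $n$ sites of its interval.
Hence any two dominant weights congruent modulo $\ZZ^{m+n}$ are connected by the operations $\te_r$ and $\tf_r$.

\subsection{Construction of the $R$-matrices}

For a nonzero meromorphic function of $z$, scalar or matrix-valued, $\ord$ denotes the exponent of the
first nonzero term of its Laurent series at $z=0$. Set
\[
g_\la(z)=\prod_{a\in A_\la}\Gamma(z+a)\prod_{b\in B_\la}\Gamma(z+b)^{-1}.
\]

\begin{lem}\label{lem:G}
One can attach to each $\g$-module $X$ a meromorphic function $G_X(z)$ with values in $\End_\g X$,
compatibly with all $\g$-homomorphisms, so that $G_{L(\la)}(z)=g_\la(z)$ and
\begin{equation}\label{GV}
G_{V\ot X}(z)=(z+\Om)\,G_X(z),\qquad G_X(z)=(z+\Om')\,G_{V^*\ot X}(z).
\end{equation}
Moreover, for any $\g$-module $U$,
\begin{equation}\label{GK}
\ord G_{U\ot K(\nu)}\ge\min_\theta\#(B_\theta\cap\ZZ_{\le0})-\max_\theta\#(A_\theta\cap\ZZ_{\le0}),
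\end{equation}
where $L_0(\theta)$ runs over the $\g_0$-constituents of $U\ot L_0(\nu)$.
\end{lem}

\begin{proof}
Choose polynomials $S_k$ with $S_k(x+1)-S_k(x)=x^k$. By the description of the Harish-Chandra
image \cite[Sec.~2.2]{cw:dr}, there are central elements $p_k\in\U(\g)$ which act on $L(\la)$ by
$\sum_iS_k(a_i)-\sum_jS_k(b_j)$. Put
\[
\gamma(z)=\exp\sum_{k\ge1}(-1)^{k-1}p_k\,z^{-k}/k.
\]
Write $\gamma_X$ for its action on $X$ and $\gamma_\la$ for its eigenvalue on $L(\la)$. If one coordinate of
$\la$ is increased by $1$, then $\gamma_\la$ is multiplied by $1+c/z$ and $g_\la$ by $z+c$, where
$c=a_i$ or $c=b_j-1$, according to the coordinate. This $c$ is the eigenvalue of $\Om$ on the corresponding constituent of
$V\ot L(\la)$. The tensor powers of $V$ are semisimple, so
\begin{equation}\label{gaV}
\gamma_{V\ot X}=(1+\Om\,z^{-1})\,\gamma_X
\end{equation}
for $X=V^{\ot k}$. These modules separate the elements of $\U(\g)$. Therefore \eqref{gaV} holds for all $X$.

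Let $I=\sum_iE_{ii}$, and let $\eta$ be a dominant weight in the class of the weights of $X$, with sum of coordinates
$|\eta|$. We claim that the Laurent series $z^{I-|\eta|}\gamma_X/\gamma_\eta$ in $z^{-1}$ is a rational function.
Granting this, define $G_X$ as its product with $g_\eta$; it does not depend on $\eta$. The first relation in \eqref{GV}
follows from \eqref{gaV}. To get the second, write the first for $V^*\ot X$ and compose it with the
contraction $V\ot V^*\to\CC$.

Any module $U$ is a quotient of $U\ot K(0)$, so it is enough to prove the claim for $U\ot K(\nu)$.
Let $X_{x,y}$ be obtained from this module by translating $A_\nu$ by $x$ and $B_\nu$ by $y$, and translate
$\eta$ likewise. These modules have a common underlying space, on which the action is polynomial in $x,y$.
For $x-y$ outside a countable set, (G1) shows that $X_{x,y}$ is the direct sum of irreducible Kac modules
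with the sets $A_\theta+x$ and $B_\theta+y$. On each summand our series is a rational function of $z+x$
times a rational function of $z+y$. Multiply the series by a common denominator $D_1(z+x)D_2(z+y)$.
Its coefficients are polynomials in $x,y$, and those of the negative powers of $z$ vanish generically.
Hence they vanish identically, which proves the claim.

We have also shown that $G_{X_{x,y}}(z)$ is meromorphic in $(x,y,z)$, and that near the origin its only
possible poles are $z+x=0$ and $z+y=0$. The orders along these hyperplanes can be computed for generic
$x-y$ from the eigenvalues. They equal $-\max_\theta\#(A_\theta\cap\ZZ_{\le0})$ and
$\min_\theta\#(B_\theta\cap\ZZ_{\le0})$, respectively. After division by these powers of $z+x$ and $z+y$, the function is
holomorphic at the origin. Setting $x=y=0$ gives \eqref{GK}.
\end{proof}

For $\g$-modules $M$ and $N$, let $R_{M,N}(z)\in\End M\ot\End N$ be the partial transpose of
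$G_{M^*\ot N}(z)$ in the first factor. Below, $V$, $M$ and $N$ have the labels $0$, $1$ and $2$.

\begin{prop}\label{prop:R}
The operator $R_{M,N}(z)$ intertwines the actions of $\Y$ on $M\ot N_z$ and $N_z\ot M$.
\end{prop}

\begin{proof}
Put $R=R_{M,N}(z)$, $x=z+\Om_{02}$ and $y=\Om_{01}$. Take $X=M^*\ot N$ in the first relation of \eqref{GV}.
The two factors on its right hand side commute, so the partial transposition gives two expressions:
\begin{equation}\label{two}
R_{M,V\ot N}(z)=xR-Ry=Rx-yR.
\end{equation}
In particular, $(x+y)R=R(x+y)$. The operator \eqref{two} commutes with the $\g$-endomorphism $x$ of $V\ot N$. Thus
$x(Rx-yR)=(xR-Ry)x$, that is, $xyR=Ryx$. Together these relations say that
$(u-x)(u-y)R=R(u-y)(u-x)$.
\end{proof}

From now on $M=L(\la)$ and $N=L(\mu)$. The module $M\ot N_z$ is irreducible for all but finitely many $z$.
Indeed, the entries of $x+y-z$ and $z^{-1}yx$ lie in the image of $\Y$, and their limits as $z\to\infty$ generate
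$\End M\ot\End N$. Therefore
\[
R_{N,M}(-z)\,R_{M,N}(z)=\sigma_{\la\mu}(z)
\]
is a scalar function. It is nonzero because $\gamma(z)=1+O(z^{-1})$. Set
\[
\dd(\la,\mu)=\ord\sigma_{\la\mu}-\ord R_{M,N}-\ord R_{N,M}\ge0.
\]
If both $R$-matrices are normalized to fix the product of the highest vectors, then $\dd(\la,\mu)$ is the sum of
their pole orders at zero. The leading coefficients of the $R$-matrices are nonzero homomorphisms between
$M\ot N$ and $N\ot M$. If $\dd(\la,\mu)=0$, they are isomorphisms. If $\dd(\la,\mu)>0$, their composition is zero, and
$M\ot N$ is reducible.

\subsection{Orders of the $R$-matrices}

Put $C_A=m$ if the coset of $A_\la$ equals or precedes that of $A_\mu$, and $C_A=0$ otherwise. Put $C_B=n$ if the
coset of $B_\mu$ strictly precedes that of $B_\la$, and $C_B=0$ otherwise. Define
\[
\om(\la,\mu)=\ord R_{M,N}+C_A+C_B.
\]
For integral weights the added constant is $m$. Note that $\om(\mu^*,\la^*)=\om(\la,\mu)$.

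\begin{thm}\label{thm:order}
For all dominant weights, $\om(\la,\mu)=\Phi(\la,\mu)$ and $\dd(\la,\mu)=d(\la,\mu)$.
\end{thm}

We prove three lemmas first.

\begin{lem}\label{lem:step}
Whenever the weights are defined, we have
\begin{align}
\om(\la,\mu)&\le\om(\la,\tf_r\mu)\le\om(\la,\mu)+\vp_r(\la),\label{stepf}\\
\om(\la,\mu)&\le\om(\te_r\la,\mu)\le\om(\la,\mu)+\ve_r(\mu).\label{stepe}
\end{align}
Moreover, $\ord\sigma_{\la\mu}-\ka(\la,\mu)$ does not change when $\mu$ is replaced by $\tf_r\mu$.
\end{lem}

\begin{proof}
By (G3), $N'=L(\tf_r\mu)$ is a submodule of $V\ot N$ on which $\Om=r$. So \eqref{two} gives
\begin{equation}\label{fus}
R_{M,N'}(z)=(z+r-\Om_{01})\,R_{M,N}(z)\qquad\text{on}\quad M\ot N'.
\end{equation}
The $N$-components of the vectors of $N'$ span $N$. Hence the restriction of $1\ot R_{M,N}(z)$ to $M\ot N'$ has
the same order as $R_{M,N}(z)$. Now \eqref{stepf} follows from (G3), and \eqref{stepe} follows by duality.

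Next, apply the second relation in \eqref{GV} to $X=N^*\ot M$ at the point $-z$, and compose it with the
projection $\pi:V^*\ot N^*\to N'^{\,*}$. The operator $\Om_{02}$ commutes with $G_{V^*\ot X}$, and
$\pi\,\Om_{02}=r\pi$. We get
\[
\pi\,G_{V^*\ot X}(-z)=\pi\,G_X(-z)\,(\Om'_{01}-z-r)^{-1}.
\]
Let $H(z)\in\End V\ot\End M$ be the partial transpose of $(\Om'_{01}-z)^{-1}$ in the factor $0$.
Transposing the last relation in the factors $0$ and $2$, we find that
$R_{N',M}(-z)=R_{N,M}(-z)H(z+r)$ on $M\ot N'$. Multiply this by \eqref{fus}.
In the case $N=\CC$, $r=0$, $N'=V$ the result shows that $Z(z)=H(z)(z-\Om_{01})$ is a scalar.
In general it then shows that $\sigma_{\la,\tf_r\mu}(z)=Z(z+r)\,\sigma_{\la\mu}(z)$.
Comparing the poles in $H(z)=Z(z)(z-\Om_{01})^{-1}$ by (G3), we obtain
\[
\ord Z(z+r)=\vp_r(\la)-\ve_r(\la)=\ka(\la,\tf_r\mu)-\ka(\la,\mu).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:low}
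We have $\om(\la,\mu)\ge\Phi(\la,\mu)$.
\end{lem}

\begin{proof}
Fix $p,q$. Let $\nu$ arise from $\mu$ as in (G1), using the caps which cover $p$. Then
$A_\nu(p)=\bA_\mu(p)$ and $B_\nu(q)=B_\mu(q)-h_\mu(p,q)$. Since $M^*\ot N$ is a subquotient of $M^*\ot K(\nu)$,
the right hand side of \eqref{GK} with $U=M^*$ is a lower bound for $\ord R_{M,N}$. We will show that every $\theta$ there satisfies
\begin{equation}\label{AB}
C_A-\#(A_\theta\cap\ZZ_{\le0})\ge A_\la(p)-A_\nu(p),\qquad
C_B+\#(B_\theta\cap\ZZ_{\le0})\ge B_\nu(q)-\bB_\la(q).
\end{equation}
This gives $\om(\la,\mu)\ge\alpha(p)+\beta(q)-h_\mu(p,q)$. Duality gives the same bound with $h_\la$, and the lemma follows.

If $A_\la$ and $A_\nu$ lie in different cosets, then $A_\theta$ contains no integers, and the first inequality holds
by the choice of $C_A$. The same applies to the second inequality. So in each case we may assume that the cosets agree.
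We will use the Weyl inequalities \cite{f}: if the $\gl_k$-module with highest weight $\xi$ occurs in the
tensor product of those with highest weights $\xi'$ and $\xi''$, then
$\xi_{i+j-1}\le\xi'_i+\xi''_j$ and $\xi'_i+\xi''_j\le\xi_{i+j-k}$, whenever the indices are in range.
Also, as $L(\la)$ is a quotient of $K(\la)$, each of its $\g_0$-constituents $L_0(\eta)$
has $a_i(\eta)\preceq a_i(\la)$ and $b_j(\eta)\preceq b_j(\la)$.

Suppose that exactly $k$ elements of $A_\theta$ are positive. The module $L_0(\nu)$ occurs in $L_0(\theta)\ot L_0(\eta)$
for a constituent $L_0(\eta)$ of $M$. Hence for $j\le m-k$
\[
a_{j+k}(\nu)\preceq a_{k+1}(\theta)+a_j(\eta)\preceq a_j(\la).
\]
So $A_\la(p)-A_\nu(p)\le k$, which is the first inequality in \eqref{AB}.

Now suppose that exactly $k$ elements of $B_\theta$ are nonpositive. The module $L_0(\theta)$ occurs in
$L_0(\nu)\ot L_0(\eta)$ for a constituent $L_0(\eta)$ of $L(\la^*)$. Let $\bar b_1\prec\dots\prec\bar b_n$ be the elements
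of $\bB_\la$. By (G2), $b_{n+1-j}(\la^*)=n-m+1-\bar b_j$. Hence for $j\le n-k$
\[
1\le b_{k+1}(\theta)\le b_{j+k}(\nu)+b_{n+1-j}(\eta)+m-n\le b_{j+k}(\nu)-\bar b_j+1.
\]
So $B_\nu(q)-\bB_\la(q)\le k$, which is the second inequality.
\end{proof}

\begin{lem}\label{lem:kappa}
We have $\dd(\la,\mu)=\ka(\la,\mu)-\om(\la,\mu)-\om(\mu,\la)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:step}, for fixed $\la$ the difference of the two sides depends only on the class of $\mu$ modulo $\ZZ^{m+n}$.
So we may translate $\mu$ by a large positive integer. Then $M\ot N$ is irreducible, so that $\dd(\la,\mu)=0$.
The diagrams are far apart, so that $\ka(\la,\mu)=m+n=\Phi(\la,\mu)+\Phi(\mu,\la)$.

Put $m'=m$ if $A_\la$ and $A_\mu$ lie in one coset and $m'=0$ otherwise. Define $n'$ similarly for the sets $B$.
The order of $G_X$ is at most the order of $g_\theta$ for any composition factor $L(\theta)$ of $X$. Thus
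$\ord R_{M,N}\le0$ and $\ord R_{N,M}\le n'-m'$. The constants added in $\om(\la,\mu)$ and $\om(\mu,\la)$ sum to
$m+m'+n-n'$. Therefore $\om(\la,\mu)+\om(\mu,\la)\le m+n$, and equality holds by Lemma~\ref{lem:low}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
It remains to show that $\om(\la,\mu)\le\Phi(\la,\mu)$. We use induction on the number of caps of $\la$.
By \eqref{stepf}, \eqref{stepe} and Lemma~\ref{lem:omit}, the following operations change neither $\om$ nor $\Phi$:
applying $\te_r$ or $\tf_r$ to $\mu$ when $\vp_r(\la)=0$, and applying them to $\la$ when $\ve_r(\mu)=0$.

Choose a window. If $c_\la(r)<c_\la(r+1)$ inside it, then $\vp_r(\la)=0$. So we may apply $\te_r$ as often as possible, first to
$\mu$ and then to $\la$. This preserves the number of caps of $\la$. Repeating the step, we bring all crosses of $\la$
to the left end of their interval and all circles to the right end of theirs.

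Suppose that $\la$ has no caps. It is now extreme. In the process the elements of $A_\mu$ moved only to the left and those
of $B_\mu$ only to the right. So the diagram of $\mu$ has, say, $i$ crosses on $A_\la$ and $j$ circles on $B_\la$, and its other sites
in these two sets are empty. Hence $\ka(\la,\mu)=m+n-i-j$. The maxima of $\alpha$ for the pairs $(\la,\mu)$ and $(\mu,\la)$ sum
to at least $m-i$: if $A_\la$ and $A_\mu$ lie in one coset, use the gap just after $A_\la$, and otherwise the sum is $m$.
Likewise, the maxima of $\beta$ sum to at least $n-j$. Since $h=0$, Lemma~\ref{lem:kappa} gives
\[
\Phi(\la,\mu)+\Phi(\mu,\la)\ge\ka(\la,\mu)\ge\om(\la,\mu)+\om(\mu,\la),
\]
and we are done by Lemma~\ref{lem:low}.

Otherwise let $r$ be the rightmost leaf of $\la$. As the window is large, $\vp_p(\la)=0$ for $p=r+1,\dots,r+m$.
So if $\mu$ has a run of crosses starting at the site $r+1$, we may push it one step to the right.
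Thus we can assume that $\ve_r(\mu)\le1$.

Passing from $\la$ to $\te_r\la$ removes a cap. It lowers $h_\la(r,r)$ by $1$ and changes no other term in \eqref{Phi}.
If $\Phi$ stays the same, then \eqref{stepe} and induction give $\om(\la,\mu)\le\om(\te_r\la,\mu)=\Phi(\la,\mu)$.
If $\Phi$ increases, then for the pair $(\la,\mu)$ we have $\Psi(r,r)=\Phi(\la,\mu)$ and $h(r,r)=h_\la(r,r)$. Let $p,q\ne r$.
Since $r$ is a leaf of $\la$, the number $h(r,r)$ exceeds both $h(p,r)$ and $h(r,q)$. Since caps do not cross,
$h(p,q)\ge\min\{h(p,r),h(r,q)\}$. Therefore
\[
\Psi(p,q)+\Psi(r,r)<\Psi(p,r)+\Psi(r,q),
\]
and so $\Psi(p,q)<\Phi(\la,\mu)$. Now pass from $\la$ to $\tf_r\la$. This also removes a cap, and it lowers
$\alpha(r)$, $\beta(r)$ and $h(r,r)$ by $1$. Hence $\Phi(\tf_r\la,\mu)\le\Phi(\la,\mu)-1$. By \eqref{stepe} and induction,
$\om(\la,\mu)\le\om(\tf_r\la,\mu)+1\le\Phi(\la,\mu)$.
\end{proof}

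\section{Irreducibility of tensor products}\label{sec:irr}

\subsection{Reduction properties}

Let $V(r)$ be the $\Y$-module on $V$ with $T(u)=1-P/(u-r)$. Label the auxiliary space by $a$.
On $V(r)\ot L(\la)$ we have
\[
(u-r-P_{a0})(u-\Om_{a1})=(u-r)(u-P_{a0}-\Om_{a1})+(\Om_{01}-r)P_{a0}.
\]
So the projection onto the head in (G3) is a surjective $\Y$-homomorphism
\begin{equation}\label{surj}
V(r)\ot L(\la)\to L(\tf_r\la)\qquad\text{if}\quad\vp_r(\la)>0.
\end{equation}
By \eqref{RTT} and (G3), the operator $r-\Om$ gives an isomorphism
\begin{equation}\label{comm}
L(\la)\ot V(r)\cong V(r)\ot L(\la)\qquad\text{if}\quad\vp_r(\la)=0.
\end{equation}

\begin{lem}\label{lem:hom}
Let $W=V(r)^{\ot k}$, and let $X$ be a finite-dimensional irreducible $\Y$-module with $T_X(u)$ rational.
Then the space of homomorphisms $W\ot X\to X\ot W$ is one-dimensional. Any nonzero quotient $Z$ of $W\ot X$
with $Z^\tau\cong Z$ is irreducible.
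\end{lem}

\begin{proof}
Let $W'$ be the tensor product of auxiliary copies $1',\dots,k'$ of $V$, and put ${\bf T}(u)=T_{k'}(u)\cdots T_{1'}(u)$.
Up to a sign, the leading coefficient of ${\bf T}_W(u)$ at $u=r$ is
\[
(P_{k'1}\cdots P_{k'k})\cdots(P_{1'1}\cdots P_{1'k})=P_{1'1}P_{2'2}\cdots P_{k'k},
\]
which is the flip of $W'$ and $W$. Let $\rho$ be the leading coefficient of ${\bf T}_X(u)^{-1}$ at $u=r$.
By \eqref{RTT}, it defines a nonzero homomorphism $W\ot X\to X\ot W$. Any such homomorphism $f$ satisfies
${\bf T}_X^{-1}f\,{\bf T}_W={\bf T}_Wf\,{\bf T}_X^{-1}$. Taking the leading coefficients, we get
$\rho_{W'X}f_{WX}=f_{W'X}\,\rho_{WX}$. Write $f$ and $\rho$ as matrices with entries in $\End X$, using a homogeneous basis of $W$. Then
\[
\rho_{ij}\,f_{st}=f_{ij}\,\rho_{st}\qquad\text{for all}\quad i,j,s,t.
\]
By (Y2), the entries of a nonzero homomorphism have zero common kernel, and their images span $X$.
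Applying this to $\rho$, we see that $\sum\rho_{st}x_{st}\mapsto\sum f_{st}x_{st}$ is a well-defined linear operator $\vartheta$ on $X$.
If $c$ is an eigenvalue of $\vartheta$, then the images of all entries of $f-c\rho$ lie in the proper subspace
$(\vartheta-c)X$. Hence $f=c\rho$.

For the second part, (Y1) embeds $Z$ into $X\ot W$. It also shows that an irreducible submodule $S$ of $Z$ is a quotient of $Z$.
We obtain homomorphisms $W\ot X\to X\ot W$ with the images $Z$ and $S$. They are proportional, so $S=Z$.
\end{proof}

In particular, all tensor powers of $V(r)$ are irreducible.

For a tuple $\La=(\la^1,\dots,\la^l)$ put $L(\La)=L(\la^1)\ot\dots\ot L(\la^l)$. Call $\La$ {\em regular} if
$d(\la^i,\la^j)=0$ for all $i<j$. In that case Theorem~\ref{thm:order} shows that $L(\La)$ does not depend on the order of the
factors, and so $L(\La)^\tau\cong L(\La)$. If $L(\La)$ is irreducible, then $\La$ is regular. Indeed, the product of two
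adjacent factors is then irreducible, so they can be interchanged, and any two factors can be made adjacent in this way.

Fix a gap $r$. Let $\la^+$ and $\la^-$ be obtained from $\la$ by applying $\te_r$ and $\tf_r$, respectively, as often as possible.
Doing this to all members of $\La$ gives tuples $\La^+$ and $\La^-$. We call these operations the {\em upward} and
{\em downward moves} at $r$. In each diagram a move does nothing, or interchanges two sites with different values of $c_\la$,
or replaces a leaf by a cross and a circle.

\begin{prop}\label{prop:move}
Let $\La$ be regular, and let $\La'$ be obtained from it by a move at $r$.
\begin{itemize}
\item[\rm(i)] The tuple $\La'$ is regular.
\item[\rm(ii)] If $L(\La)$ is irreducible, then so is $L(\La')$.
\item[\rm(iii)] Suppose that for some $i$ the gap $r$ is not a leaf of $\la^i$ and the product of the factors $L(\la^j)$ with $j\ne i$ is
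irreducible. If $L(\La')$ is irreducible, then so is $L(\La)$.
\end{itemize}
\end{prop}

\begin{proof}
The entries of $T(u)$ on the product of the modules $L(\la^i)^*$ are the transposes of the entries of $T(-u)$ on $L(\La)$.
So duality preserves irreducibility, and in each part it suffices to treat one of the two moves.

(i) By \eqref{stepf}, \eqref{stepe} and Theorem~\ref{thm:order},
\begin{equation}\label{drop}
\Phi(\la^+,\mu^+)\ge\Phi(\la,\mu^+)\ge\Phi(\la,\mu)-\vp_r(\la)\,\ve_r(\mu).
\end{equation}
The definition of $\ka$ gives
\begin{equation}\label{dropk}
\ka(\la^+,\mu^+)=\ka(\la,\mu)-\vp_r(\la)\,\ve_r(\mu)-\vp_r(\mu)\,\ve_r(\la).
\end{equation}
Hence $0\le d(\la^+,\mu^+)\le d(\la,\mu)$.

In the rest of the proof $W$ and $W'$ denote suitable tensor powers of $V(r)$.

(ii) Apply \eqref{surj} to the factors from left to right, using \eqref{comm} to carry the remaining copies of $V(r)$
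past the factors already treated. This presents $L(\La^-)$ as a quotient of $W\ot L(\La)$. Now use (i) and Lemma~\ref{lem:hom}.

(iii) For an irreducible product $X$ of evaluation modules, let $X^+$ be the product obtained by the upward move. We first
show that $X$ is a quotient of $W\ot X^+$. For one factor this follows from \eqref{surj}. For $X=X'\ot N$ with $N=L(\mu)$, consider
\[
W'\ot X'\ot N^+\to X'\ot W'\ot N^+\to X'\ot N,
\]
where the first map comes from Lemma~\ref{lem:hom} and the second from \eqref{surj}. Since $W'$ is irreducible, (Y2) shows that
the composition is nonzero. So it is surjective, and induction applied to $X'$ proves the assertion.

Now let $M=L(\la^i)$ and let $X$ be the product of the other factors. If $\ve_r(\la^i)=0$, then $M^+=M$, and $X\ot M$ is a quotient
of $W\ot X^+\ot M^+$. Otherwise $\vp_r(\la^i)=0$, and we have surjections
\[
W\ot W'\ot M^+\ot X^+\to W\ot M\ot X^+\cong M\ot W\ot X^+\to M\ot X.
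\]
In both cases Lemma~\ref{lem:hom} applies to the irreducible module $L(\La^+)$.
\end{proof}

\subsection{Necessity of the conditions}

We have seen that if $L(\La)$ is irreducible, then $\La$ is regular and the product of any two factors is irreducible.
So the necessity part of the Main Theorem follows from the next proposition.

\begin{prop}\label{prop:exc}
If $(\la,\mu)$ is exceptional, then $L(\la)\ot L(\mu)$ is reducible.
\end{prop}

\begin{proof}
Suppose that the product is irreducible. By Proposition~\ref{prop:move}(ii) it remains so after any moves. The crosses and circles are common to
both diagrams, so we can move them all to the right of all caps.

They can then be deleted. Indeed, consider the subspace of the product where $E_{11}$ takes its largest eigenvalue.
The series $t_{11}(u)$ acts on it as a scalar. By the Poincar\'e--Birkhoff--Witt theorem \cite{g}, this subspace is irreducible over the
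Yangian $\Y(\gl_{m-1|n})$ generated by the $t_{ij}(u)$ with $i,j\ge2$. It is the product of the evaluation modules with the highest
weights $(\la_2,\dots,\la_{m+n})$ and $(\mu_2,\dots,\mu_{m+n})$. Up to a common translation, this deletes the rightmost
elements of $A_\la$ and $A_\mu$. The smallest eigenvalue of $E_{m+n,m+n}$ similarly lets us delete the rightmost elements of $B_\la$ and $B_\mu$.

Thus we may assume that $m=n$, there are no crosses or circles, and the diagrams have the same leaves, at least two in number.
An upward move at a leaf $r$ lowers $\ka$ by $2$, by \eqref{dropk}. It lowers each of $\Phi(\la,\mu)$ and $\Phi(\mu,\la)$ by at most $1$,
by \eqref{drop}. As $d$ remains zero, $\Phi(\la,\mu)$ does drop. So $r$ belongs to every pair $(p,q)$ which maximizes $\Psi$.
Hence there are exactly two leaves $p\prec q$.

Let $i$ caps of $\la$ cover $p$ only, $j$ caps cover $q$ only, and $k$ caps cover both. Let $e$ be the number of empty sites between $p$ and $q$. Then
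\[
i+j+k=n,\qquad i+j+e=q-p,\qquad ke=0.
\]
These relations determine $k$, $e$ and $i+j$. So the numbers $i',j'$ defined in the same way for $\mu$ satisfy $i+j=i'+j'$, and we may assume that $i\le i'$.
A common leaf can be deleted from both diagrams without losing irreducibility: replace it by a cross and a circle and delete those as above.
Delete $i-1$ caps at the left leaf and $j'-1$ caps at the right leaf. We arrive at the case $i=j'=1$, $j=i'$, in which the two diagrams are
mirror images of each other. Keep the notation $p,q$ for their leaves.

By (G2) we now have $N\cong(M^*)_{p+q}$. By (G3), $(\Om-p)(\Om-q)=0$ on $V\ot M$, and both eigenvalues occur, so $\dim M>1$.
Let $\zeta\in M\ot N$ be the canonical element. On $V\ot\zeta$ we have $\Om_{02}=p+q-\Om_{01}$, and therefore
\[
(u-\Om_{01})(u-\Om_{02})=(u-\Om_{01})(u-p-q+\Om_{01})=(u-p)(u-q)\qquad\text{on}\quad V\ot\zeta.
\]
So $\CC\zeta$ is a proper submodule, a contradiction.
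\end{proof}

\subsection{Sufficiency of the conditions}

Say that a weight is {\em nested} if it has at most one minimal cap. Moves preserve this property.
We will reduce every tuple which satisfies the conditions to one of the following two cases.

\begin{lem}\label{lem:base}
The module $L(\La)$ is irreducible if all $\la^i$ are extreme for a common window. It is also irreducible if all $\la^i$ are equal
to one nested weight $\la$ with $A_\la$ and $B_\la$ in the same coset.
\end{lem}

\begin{proof}
For the first part use \eqref{ev}. Let $(\pi_1(u),\dots,\pi_{m+n}(u))$ be the highest weight of a composition factor. Then
$\tilde\pi_i(u)=u^l\pi_i(u)$ is a monic polynomial of degree $l$. The quantum Berezinian is central and group-like \cite{n:qb,n:yg},
so it acts on $L(\La)$ as a scalar. Its eigenvalue on a highest vector is
$\prod_{i=1}^m\pi_i(u-i+1)\prod_{j=1}^n\pi_{m+j}(u-m+j)^{-1}$; see \cite{g}. Hence
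\[
\frac{\prod_{i=1}^m\tilde\pi_i(u-i+1)}{\prod_{j=1}^n\tilde\pi_{m+j}(u-m+j)}
=\prod_{k=1}^l\frac{\prod_{a\in A_{\la^k}}(u+a)}{\prod_{b\in B_{\la^k}}(u+b)}.
\]
There are no cancellations on the right, so the numerators are equal. Their subleading coefficients show that
$E_{11}+\dots+E_{mm}$ has the same eigenvalue on the highest vector of the composition factor as on the product of the highest vectors.
This eigenspace of $L(\La)$ is $L_0(\la^1)\ot\dots\ot L_0(\la^l)$, which is one-dimensional. So there is only one composition factor.

For the second part, start with a product of trivial modules. The zero weight has $\min\{m,n\}$ nested caps.
On a constant tuple, moves can interchange any two adjacent sites with different values of $c_\la$ and can remove a leaf.
So they produce any of the required weights $\la$, up to a translation. It remains to use Proposition~\ref{prop:move}(ii).
\end{proof}

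Call a move at $r$ {\em admissible} if $r$ is not a leaf of all $l$ diagrams at once. Put $w_i(r)=\sum_{s\preceq r}c_{\la^i}(s)$.
A move at a gap other than $r$ does not change these numbers.

\begin{lem}\label{lem:cut}
Suppose that all sets $A_{\la^i}$, $B_{\la^i}$ lie in the coset of $r$, and that the numbers $w_i(r)$ are not all equal. If some cap of some diagram
does not cover $r$, then a sequence of admissible moves at gaps other than $r$ lowers the total number of caps.
\end{lem}

\begin{proof}
Suppose not. The gap $r$ cuts a window into two intervals; let $J$ be the one which contains the given cap. Let $\la^i$ have $x_i$ crosses and
$y_i$ circles in $J$. The differences $x_i-y_i$ are not all equal, since they are the numbers $w_i(r)$ or the numbers $m-n-w_i(r)$.

Perform admissible upward moves inside $J$ for as long as they have an effect. No cap disappears. In the end each diagram
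has its crosses at the left end of $J$ and its circles at the right end, and every leaf inside $J$ is common to all diagrams.
The minimal caps contained in $J$ have become leaves, so there is at least one. If the leftmost of them is preceded in $J$ by $x_i+k_i$ sites,
then $x_i+k_i$ does not depend on $i$. Now do the same with downward moves. The sequence of the sites of $J$ other than crosses and circles,
together with their caps, is unchanged in each diagram. So $y_i+k_i$ does not depend on $i$ either, which is a contradiction.
\end{proof}

We can now finish the proof of the Main Theorem, using induction on $l\ge2$. Let $\La$ satisfy its conditions.
We claim that $L(\La)$ is irreducible as soon as admissible moves lead from $\La$ to a tuple with an irreducible product.
For $l=2$ this follows from parts (i) and (iii) of Proposition~\ref{prop:move}. For $l>2$, the products of any two factors are irreducible
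by the case $l=2$. They remain so after any moves, by part (ii). By induction, the product of any $l-1$ factors is then irreducible
at every stage, so part (iii) applies again. Thus it suffices to reach one of the cases of Lemma~\ref{lem:base} by admissible moves.

If the sets $A_{\la^i}$, $B_{\la^i}$ do not all lie in one coset, then every move is admissible, and upward moves in a window make all weights extreme.
So assume that they lie in one coset.

Suppose first that the functions $c_{\la^i}$ are not all equal. Choose $r$ such that the $w_i(r)$ are not all equal. Repeated use of
Lemma~\ref{lem:cut} gives a tuple in which all caps cover $r$, so that all weights are nested. Among the tuples obtainable from it by admissible moves,
take one with the fewest caps. Perform admissible upward moves in a window for as long as they have an effect.
If there are no caps, the weights become extreme. Otherwise all diagrams have the same single leaf. Since the window is large, there is a gap
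$r'$ to the right of all crosses and to the left of all caps and circles. By Lemma~\ref{lem:cut} and the minimality, the numbers $w_i(r')$ are equal.
So the diagrams have equal numbers of crosses, and hence of caps and of circles. Therefore they coincide, as required.

Now suppose that the functions $c_{\la^i}$ are all equal. If some minimal cap of one diagram is missing from another, move the common crosses and circles
out from under it, so that it becomes a leaf. A move at this gap is admissible, and it leads to the previous case.
Otherwise all diagrams have the same minimal caps. There is at most one, because no pair is exceptional.
The diagrams also have equal numbers of caps, so they are equal and nested. This completes the proof of the Main Theorem.

\begin{cor}\label{cor:real}
The module $L(\la)\ot L(\la)$ is irreducible if and only if $\la$ is nested. In that case all tensor powers of $L(\la)$ are irreducible.
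\end{cor}

\begin{proof}
The pair $(\la,\la)$ is exceptional precisely when $\la$ is not nested. If $\la$ has $k$ nested caps and $r$ is a gap covered by all of them, then
$\ka(\la,\la)=2k$ and $\Psi(r,r)=k$. Since $d(\la,\la)\ge0$, this forces $d(\la,\la)=0$.
\end{proof}

\begin{cor}\label{cor:typ}
Let $\la$ and $\mu$ be typical, that is, have no caps. Then $L(\la)\ot L(\mu)$ is irreducible if and only if
$A_\la\cap B_\mu=A_\mu\cap B_\la=\varnothing$, no four sites $s_1\prec s_2\prec s_3\prec s_4$ lie alternately in
$A_\la\setminus A_\mu$ and $A_\mu\setminus A_\la$, and the same is true for $B_\la\setminus B_\mu$ and $B_\mu\setminus B_\la$.
\end{cor}

\begin{proof}
In this case $d(\la,\mu)$ is the sum of $\#(A_\la\cap B_\mu)+\#(A_\mu\cap B_\la)$, the number
$\#(A_\la\setminus A_\mu)-\max\alpha+\min\alpha$, and a similar number for $\beta$. The function $\alpha$ is a path with
$k=\#(A_\la\setminus A_\mu)$ steps up and $k$ steps down. We have $\max\alpha-\min\alpha\le k$, with equality exactly when all steps
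of one of the two kinds are consecutive.
\end{proof}

\appendix

\section{A property of the function $\Phi$}

\begin{lem}\label{lem:omit}
If $\ve_r(\mu)=0$ or $\vp_r(\la)=0$, then the maximum in \eqref{Phi} is attained at some $p,q\ne r$.
\end{lem}

\begin{proof}
By duality we may assume that $\ve_r(\mu)=0$. Set
\begin{align*}
\Psi_1(p,q)&=\alpha(p)+\beta(q)-h_\la(p,q)\qquad\text{for}\quad p\preceq q,\\
\Psi_2(p,q)&=\alpha(p)+\beta(q)-h_\mu(p,q)\qquad\text{for}\quad q\preceq p.
\end{align*}
Both functions are bounded by $\Psi$, and $\Phi(\la,\mu)$ is the largest of their values. To see this, let $p\prec q$ and $h_\mu(p,q)<h_\la(p,q)$.
All sites between these gaps lie under a cap of $\la$ and so belong to $A_\la\cup\bB_\la$. The sets $\bA_\mu$ and $B_\mu$ are disjoint.
Hence $\alpha-\beta$ weakly increases from $p$ to $q$, and $\Psi(p,q)\le\Psi_2(q,p)$. Similarly, $\Psi(p,q)\le\Psi_1(q,p)$ if
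$q\prec p$ and $h_\la(p,q)<h_\mu(p,q)$.

The condition $\ve_r(\mu)=0$ has the following consequences in the diagram of $\mu$. If the site $r+1$ is a cross, then so is $r$. If $r+1$ is the right end of a cap,
then $r$ is a cross or the right end of a cap under it. Symmetrically, if $r$ is a circle, then so is $r+1$. If $r$ is the left end of a cap, then
$r+1$ is a circle or the left end of a cap under it.

Fix $q$. Up to a constant, $\Psi_i(p,q)$ has the form $S'(p)-S(p)$ for finite sets $S'$ and $S$. Here $S=\bA_\mu$ for $i=1$. For $i=2$ the set $S$ is obtained from $\bA_\mu$ by
removing the right ends of the caps which cover $q$. In both cases $r+1\in S$ implies $r\in S$. So for $q\ne r$
\[
\Psi_i(r,q)\le\max\{\Psi_i(r-1,q),\Psi_i(r+1,q)\}.
\]
Now fix $p$. Up to a constant, $\Psi_i(p,q)$ has the form $U(q)-U'(q)$. Here $U=B_\mu$ for $i=1$. For $i=2$ the set $U$ is obtained from $B_\mu$ by removing the left ends of the caps which cover $p$.
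In both cases $r\in U$ implies $r+1\in U$. So for $p\ne r$
\[
\Psi_i(p,r)\le\max\{\Psi_i(p,r-1),\Psi_i(p,r+1)\}.
\]

It remains to bound $\Psi_i(r,r)$ by a value at another pair. We have $\Psi_2(r,r)\le\Psi_2(r+1,r)$ unless $r+1$ is a cross of $\mu$, and
$\Psi_2(r,r)\le\Psi_2(r,r-1)$ unless $r$ is a circle of $\mu$. The two exceptions cannot occur together.
Next, $\Psi_1(r,r)\le\Psi_1(r-1,r)$ if $r\in\bA_\mu$, and $\Psi_1(r,r)\le\Psi_1(r,r+1)$ if $r+1\in B_\mu$.
If neither condition holds, then both sites $r$ and $r+1$ are empty in the diagram of $\mu$. In that case
$\alpha(r)\le\alpha(r+1)$, $\beta(r)\le\beta(r-1)$ and $h_\mu(r+1,r-1)=0$. Hence $\Psi_1(r,r)\le\Psi_2(r+1,r-1)$.
\end{proof}

\end{document}
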